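# ISOTOPIC ORIENTED MATROIDS HAVE HOMOTOPY EQUIVALENT COMPLEMENTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove a combinatorial lattice-isotopy theorem, solving a problem of Falk and Randell. A weak map of oriented matroids that preserves the intersection lattice of an arrangement also preserves the homotopy type of its complement, and every geometric lattice isotopy is a sequence of such moves. We also give a move between real oriented matroids that includes mutation and preserves the homotopy type of the Salvetti complex. Neither result assumes realizability.

## I. DEFINITIONS AND INTRODUCTION

Let $E$ be a finite set. Order the *sign vectors* $\{+,0,-\}^E$ componentwise, with $0<+$ and $0<-$. The *composition* $X\circ Y$ agrees with $X$ where $X$ is nonzero and with $Y$ elsewhere. For an oriented matroid $\mathcal M$ on $E$ we write $\mathcal L(\mathcal M)$ for its poset of covectors, including $0$. Our reference for oriented matroids is [BLSWZ]. Topological statements about a poset refer to its order complex.

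Fix a partition of $E$ into *blocks* $B_1,\dots,B_n$, and put $B_I=\bigcup_{i\in I}B_i$. The *complement* and the *block rank function* of $\mathcal M$ are

$$K(\mathcal M)=\{X\in\mathcal L(\mathcal M)\mid X|_{B_i}\ne0\text{ for all }i\},\qquad \rho_{\mathcal M}(I)=\operatorname{rk}_{\mathcal M}(B_I).$$

If $\mathcal M$ is realized by real linear forms, then each block defines a subspace. In that case $\rho_{\mathcal M}$ records the intersection lattice of these subspaces, with codimensions, and $K(\mathcal M)$ is homotopy equivalent to the complement of their union [BZ]. A complex hyperplane arrangement is encoded by taking as blocks the pairs $\{\operatorname{Re}\alpha_i,\operatorname{Im}\alpha_i\}$, where the $\alpha_i$ are its defining forms. Then $\rho_{\mathcal M}$ is twice the rank function of its underlying matroid. The *complexification* of an arbitrary loopless oriented matroid $\mathcal M$ is $\mathcal M\oplus\mathcal M$, with the two copies of each element forming a block. Its complement has the homotopy type of the *Salvetti complex* $\operatorname{Sal}(\mathcal M)$ (see §III).

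In 1987 Salvetti [Sa] showed that the oriented matroid of a real arrangement determines the homotopy type of the complexified complement. Gel'fand and Rybnikov [GR] extended his complex to all oriented matroids, and Björner and Ziegler [BZ] constructed complexes for complex arrangements and subspace arrangements. The poset $K(\mathcal M)$ comes from the finer of their two stratifications. In 1989 Randell [Ra] proved that the diffeomorphism type of the complement is constant along a *lattice isotopy*, that is, a smooth path of complex arrangements with constant intersection lattice. His proof uses Thom's isotopy theorem and so requires an actual family of arrangements.

In their 1998 survey, Falk and Randell asked for a description of lattice isotopy by elementary moves on the combinatorial data, citing [Fa] as a first step. The first problem on their list [FR, §1.2] is to prove that "isotopic" real or complex oriented matroids with the same underlying matroid determine homotopy equivalent cell complexes. Finding the moves is part of the problem. In the next section we give a move, prove that it preserves the homotopy type of $K(\mathcal M)$, and show that it accounts for every lattice isotopy. In the last section we give a second move, which passes directly from one real oriented matroid to another.

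## II. THE COMBINATORIAL LATTICE-ISOTOPY THEOREM

There is a *weak map* $\mathcal M\rightsquigarrow\mathcal N$ if every covector of $\mathcal N$ lies below a covector of $\mathcal M$. Call it an *elementary isotopy* if $\rho_{\mathcal M}=\rho_{\mathcal N}$. Two oriented matroids are *isotopic* if they are joined by a finite sequence of elementary isotopies, taken in either direction.

**Theorem 2.1.**

(1) *If $\mathcal M$ and $\mathcal N$ are isotopic, then $K(\mathcal M)$ and $K(\mathcal N)$ are homotopy equivalent.*

(2) *Let $\mathcal M_t$, $0\le t\le1$, be the oriented matroids of a continuous family of real linear forms with constant block rank function. Then $\mathcal M_0$ and $\mathcal M_1$ are isotopic. In particular, lattice-isotopic complex arrangements have isotopic oriented matroids.*

We need three lemmas. The first is a standard fiber lemma. The *fibers* of an order-preserving map $f:P\to Q$ are the posets $f^{-1}(Q_{\ge q})$. The fibers of a map of polyhedra are the preimages of points.

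**Lemma 2.2.** *Let $g:P'\to P$ and $f:P\to Q$ be order-preserving maps of finite posets, or piecewise linear maps of compact polyhedra. If $g^{-1}(F)\to F$ is a homotopy equivalence for every fiber $F$ of $f$, then $g$ is a homotopy equivalence.*

*Proof.* We use McCord's criterion [Mc, Theorem 6]: a map is a weak equivalence if it is one over each member of an open cover in which the intersection of any two members is a union of members.

A finite poset, with its upper sets as open sets, is naturally weakly equivalent to its order complex [Mc], and the fibers of $f$ form such a cover. For polyhedra, make both maps simplicial and cover $P$ by the preimages of the open stars of the simplices of $Q$. In both $P$ and $P'$, the preimage of the open star of $\sigma$ deformation retracts onto the fiber over the barycenter of $\sigma$. $\square$

When $f$ is the identity of a poset, this is Quillen's fiber lemma. By symmetry one may use the *lower fibers* $f^{-1}(Q_{\le q})$ instead.

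A weak map need not carry one complement into the other, so we enlarge the complements. Put

$$\Delta(\mathcal M)=\{Z\mid Z\le X\text{ for some }X\in\mathcal L(\mathcal M)\},$$
$$D(\mathcal M)=\{Z\in\Delta(\mathcal M)\mid Z|_{B_i}\ne0\text{ for all }i\}.$$

By the Farkas lemma [BLSWZ, §3.4], $Z\in\Delta(\mathcal M)$ if and only if no signed circuit of $\mathcal M$ lies below $Z$. Thus $\Delta(\mathcal M)$ is a complex of acyclic sets, as in [Ed]. A weak map $\mathcal M\rightsquigarrow\mathcal N$ gives an inclusion $D(\mathcal N)\subseteq D(\mathcal M)$. The first assertion of the next lemma is well known.

**Lemma 2.3.** *For $Z\in\Delta(\mathcal M)$, the poset $\mathcal L(\mathcal M)_{\ge Z}$ is contractible. Hence, whenever $K(\mathcal M)\subseteq P\subseteq D(\mathcal M)$, both inclusions are homotopy equivalences.*

*Proof.* We induct on the number of zeros of $Z$. If there are none, the poset is a point. Otherwise choose $e$ with $Z_e=0$, and let

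$$p:\mathcal L(\mathcal M)_{\ge Z}\to\mathcal L(\mathcal M\setminus e)_{\ge Z}$$

forget the entry at $e$. By the covector axioms, $p^{-1}(Y)$ consists either of one covector, or of three covectors with entries $0,+,-$ at $e$. In both cases it has a least element $\widehat Y$. The map $X\mapsto X\circ\widehat Y\ge X$ is an order-preserving retraction of the lower fiber over $Y$ onto $p^{-1}(Y)$. The lower fibers are therefore contractible, and $p$ is a homotopy equivalence.

The fiber of $K(\mathcal M)\to P$ over $Z$ is $\mathcal L(\mathcal M)_{\ge Z}$, so this inclusion is a homotopy equivalence. The same holds for $K(\mathcal M)\to D(\mathcal M)$, and hence for $P\to D(\mathcal M)$. $\square$

For oriented matroids of equal rank, $\mathcal M\rightsquigarrow\mathcal N$ if and only if a chirotope of $\mathcal N$ is obtained from a chirotope of $\mathcal M$ by changing some values to zero [BLSWZ, §7.7]. Part (1) below, and the map $f$ in the proof of the theorem, come from Anderson's work on weak maps [An].

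**Lemma 2.4.** *Let $\mathcal M\rightsquigarrow\mathcal N$ be a weak map between oriented matroids of equal rank.*

(1) *Every nonzero covector of $\mathcal M$ lies above a nonzero covector of $\mathcal N$.*

(2) *Suppose $\operatorname{rk}_{\mathcal M}F=\operatorname{rk}_{\mathcal N}F$. Then every covector of $\mathcal N$ that vanishes on $F$ lies below a covector of $\mathcal M$ that vanishes on $F$.*

*Proof.* The chirotope criterion gives a weak map of duals $\mathcal M^*\rightsquigarrow\mathcal N^*$. A cocircuit of $\mathcal M$ is not in $\Delta(\mathcal M^*)$, so it is not in $\Delta(\mathcal N^*)$, so it lies above a cocircuit of $\mathcal N$. This proves (1).

A basis of $F$ in $\mathcal N$ is independent in $\mathcal M$, and so is a basis of $F$ in $\mathcal M$. Inserting it into both chirotopes gives $\mathcal M/F\rightsquigarrow\mathcal N/F$, which is (2). $\square$

*Proof of Theorem 2.1.* Let $\mathcal M\rightsquigarrow\mathcal N$ be an elementary isotopy. By Lemma 2.3 it suffices to show that $D(\mathcal N)\subseteq D(\mathcal M)$ is a homotopy equivalence. We induct on the number $n$ of blocks. For $n=0$ both posets are a point.

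Let $n\ge1$. Let $P(\mathcal M)\subseteq D(\mathcal M)$ and $P(\mathcal N)\subseteq D(\mathcal N)$ consist of the elements that lie above some nonzero covector of $\mathcal N$. Clearly $K(\mathcal N)\subseteq P(\mathcal N)$, and $K(\mathcal M)\subseteq P(\mathcal M)$ by Lemma 2.4(1). By Lemma 2.3 it is enough to treat the inclusion $P(\mathcal N)\subseteq P(\mathcal M)$.

The covectors of $\mathcal N$ below a sign vector $Z$ are closed under composition, so there is a largest one, $f(Z)$. This defines an order-preserving map

$$f:P(\mathcal M)\to\mathcal L(\mathcal N)\setminus\{0\}$$

whose fiber over $Y$ is $D(\mathcal M)_{\ge Y}$. By Lemma 2.2 we need only show that $D(\mathcal N)_{\ge Y}\subseteq D(\mathcal M)_{\ge Y}$ is a homotopy equivalence for each nonzero covector $Y$ of $\mathcal N$.

Let $F$ be the union of the blocks on which $Y$ vanishes identically. There are fewer than $n$ of them. Restriction to $F$ gives a commutative square

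$$\begin{array}{ccc}
D(\mathcal N)_{\ge Y}&\hookrightarrow&D(\mathcal M)_{\ge Y}\\
\downarrow&&\downarrow\\
D(\mathcal N|_F)&\hookrightarrow&D(\mathcal M|_F).
\end{array}$$

Since $\mathcal M|_F\rightsquigarrow\mathcal N|_F$ is an elementary isotopy, the bottom arrow is a homotopy equivalence by induction.

By Lemma 2.4(2) there is a covector $Y'\ge Y$ of $\mathcal M$ that vanishes on $F$. For $W\in D(\mathcal M|_F)$, let $s(W)$ equal $W$ on $F$ and $Y$ off $F$. It is nonzero on every block. If $X$ is a covector of $\mathcal M$ with $X|_F\ge W$, then $s(W)\le Y'\circ X$. Thus $s(W)\in D(\mathcal M)_{\ge Y}$. The map $s$ is order-preserving and satisfies

$$s(W)|_F=W,\qquad s(Z|_F)\le Z.$$

It is therefore a homotopy inverse of the right arrow. The same argument with $Y'=Y$ applies to the left arrow. Hence the top arrow is a homotopy equivalence, which proves (1).

For (2), fix $t_0$ and choose a point in each face of the arrangement at time $t_0$. The forms that are nonzero at such a point keep their signs there for $t$ near $t_0$. So $\mathcal M_t\rightsquigarrow\mathcal M_{t_0}$ is an elementary isotopy for all such $t$. The isotopy class of $\mathcal M_t$ is thus locally constant, hence constant. $\square$

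The equivalences $D(\mathcal N)\subseteq D(\mathcal M)$ are inclusions, so they respect composition of weak maps. The theorem therefore also provides a monodromy: the fundamental group, based at $\mathcal M$, of the poset of oriented matroids with block rank function $\rho_{\mathcal M}$ acts on $K(\mathcal M)$ by homotopy classes of self-equivalences.

## III. A MOVE FOR REAL ORIENTED MATROIDS

A lattice isotopy between real arrangements with different oriented matroids must pass through arrangements that are not real. Typically a real parameter avoids a degenerate value by traveling along a half circle in $\mathbb C$. We now express this passage using real oriented matroids alone.

Recall that a *chirotope* of rank $r$ is a nonzero alternating map $\chi:E^r\to\{+,0,-\}$ such that, for all $x=(x_0,\dots,x_r)$ and $y=(y_2,\dots,y_r)$, the terms

$$(-1)^i\,\chi(x\setminus x_i)\,\chi(x_i,y),\qquad 0\le i\le r,\tag{3.1}$$

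are all zero or include both signs. Let $v$ be an integer-valued function on the bases. Give each nonzero term of (3.1) the *weight* $v(x\setminus x_i)+v(x_i,y)$. We call $v$ a *valuation* of $\chi$ if, whenever there are nonzero terms, those of least weight include both signs. Such pairs $(\chi,v)$ are oriented valuated matroids in the framework of Dress and Wenzel [DW]. The *half-twist* of $\chi$ along $v$ is

$$\chi^v(B)=(-1)^{v(B)}\chi(B).$$

Terms of equal weight are multiplied by the same sign. Hence $\chi^v$ is a chirotope with the same underlying matroid, and $v$ is a valuation of it.

**Theorem 3.1.** *Let $\chi$ be the chirotope of a loopless oriented matroid $\mathcal M$.*

(1) *For every valuation $v$, the Salvetti complexes of $\chi$ and $\chi^v$ are homotopy equivalent.*

(2) *A mutation of $\chi$, that is, a chirotope obtained by reversing the sign of one basis, is a half-twist of $\chi$.*

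(3) *In a real analytic one-parameter family of real arrangements, any two members that have the generic matroid of the family are related by finitely many half-twists.*

To prove (1) we replace the Salvetti complex by a phase tropical space, on which the half-twist is a homeomorphism. The substitution $t\mapsto-t$ is familiar from Viro's patchworking. Phase tropical models of complex hypersurfaces are studied in [Mi, KZ], and a real counterpart for oriented matroids in [CLY]. We do not use these results.

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^E$. For $\varphi\in\mathbb T$ and $\theta\in\mathbb R$, let $Z_\theta(\varphi)$ be the sign vector of $(\cos(\varphi_e-\theta))_{e\in E}$. For an oriented matroid $\mathcal N$ on $E$ define the compact polyhedra

$$S(\mathcal N)=\{\varphi\mid Z_0(\varphi),\,Z_{\pi/2}(\varphi)\in\Delta(\mathcal N)\},$$
$$R(\mathcal N)=\{\varphi\mid Z_\theta(\varphi)\in\Delta(\mathcal N)\text{ for all }\theta\}.$$

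The second is a polyhedron because its condition says that, for each signed circuit $C$, the numbers $C_e\exp(i\varphi_e)$ with $C_e\ne0$ do not lie in an open half circle. Both are empty if $\mathcal N$ has a loop.

**Lemma 3.2.** *The inclusion $R(\mathcal N)\subseteq S(\mathcal N)$ is a homotopy equivalence. If $\mathcal N$ is loopless, then*

$$S(\mathcal N)\simeq K(\mathcal N\oplus\mathcal N)\simeq\operatorname{Sal}(\mathcal N).$$

*Proof.* We may assume that $\mathcal N$ is loopless. The complex $\operatorname{Sal}(\mathcal N)$ is the order complex of the pairs $(X,T)$, with $X$ a covector below a tope $T$. We order these by $(X',T')\le(X,T)$ if $X'\le X$ and $X\circ T'=T$. Map $K(\mathcal N\oplus\mathcal N)$ to this poset by $(X,Y)\mapsto(X,X\circ Y)$. The lower fiber over $(X,T)$ retracts, by $(X',Y)\mapsto(X,Y)$, onto the poset of covectors $Y$ that agree with $T$ on the zeros of $X$. This poset is contractible by Lemma 2.3, so the map is a homotopy equivalence (compare [BZ]).

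Now let $\Theta\subset[0,\pi)$ be a finite set containing $0$ and $\pi/2$. Cutting each circle at the points $\theta\pm\pi/2$, for $\theta\in\Theta$, makes $\mathbb T$ a regular cell complex. Its cells are labeled by the tuples $(Z_\theta(\varphi))_{\theta\in\Theta}$, ordered componentwise, and every tuple of sign vectors above a label is a label.

Let $S_\Theta$ be the subcomplex on which all $Z_\theta$ lie in $\Delta(\mathcal N)$, and let $D_\Theta$ be its face poset. Let $K_\Theta\subseteq D_\Theta$ consist of the labels all of whose entries are covectors. The fibers of this inclusion are products of the contractible posets of Lemma 2.3, so it is a homotopy equivalence. Taking $\Theta=\{0,\pi/2\}$ gives $S(\mathcal N)\simeq K(\mathcal N\oplus\mathcal N)$.

Next let $\theta\in\Theta\setminus\{0,\pi/2\}$, and consider the forgetful map $K_\Theta\to K_{\Theta\setminus\theta}$. Let $\xi\in K_{\Theta\setminus\theta}$ have entries $X$ and $Y$ at the two neighbors of $\theta$ in $\Theta\cup\{\pi\}$, where $Z_\pi=-Z_0$. Then $(\xi,W)$ is a label exactly when $W$ agrees with $X\circ Y$ wherever $X$ and $Y$ do not have opposite signs. The covectors $W$ with this property form a contractible poset by Lemma 2.3. The lower fiber over $\xi$ retracts onto it by $(\xi',W)\mapsto(\xi,W)$.

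The forgetful map is therefore a homotopy equivalence, and so is $D_\Theta\to D_{\Theta\setminus\theta}$. The latter is the map on cells induced by $S_\Theta\subseteq S_{\Theta\setminus\theta}$. It follows that every inclusion $k:S_\Theta\to S(\mathcal N)$ is a homotopy equivalence.

Finally, $R(\mathcal N)$ is the directed intersection of the compact sets $S_\Theta$. For large $\Theta$, a neighborhood retraction onto $R(\mathcal N)$ therefore restricts to a map $p:S_\Theta\to R(\mathcal N)$ that moves points as little as we please. Let $j:R(\mathcal N)\to S_\Theta$ be the inclusion. Then $pj=\mathrm{id}$. Also $kjp\simeq k$, since sufficiently close maps into a compact polyhedron are homotopic. Hence $jp\simeq\mathrm{id}$, and $kj$ is a homotopy equivalence. $\square$

Fix a valuation $v$ of $\chi$. For $u\in\mathbb R^E$, let $\chi_u$ agree with $\chi$ on the bases $B$ that minimize

$$v_u(B)=v(B)+\sum_{e\in B}u_e,$$

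and vanish on the others. Replacing $v$ by $v_u$ adds the same constant to all the weights in (3.1). So if any term of (3.1) survives in $\chi_u$, the surviving terms are exactly those of least weight. Thus $\chi_u$ is the chirotope of an oriented matroid $\mathcal M_u$, and $\mathcal M\rightsquigarrow\mathcal M_u$.

Each spanning set $x=\{x_0,\dots,x_r\}$ of size $r+1$ gives a signed circuit $C$ of $\mathcal M$, together with integers $c_e$ on its support:

$$C_{x_i}=(-1)^i\chi(x\setminus x_i),\qquad c_{x_i}=-v(x\setminus x_i).$$

Call the pairs $(\pm C,c)$ *weighted circuits*. The *leading part* $C^u$ keeps the entries of $C$ at which $c_e+u_e$ is largest and sets the others to zero. For a sign vector $Z$ put

$$P_Z=\{u\in\mathbb R^E\mid Z\in\Delta(\mathcal M_u)\}.$$

**Lemma 3.3.** *We have $u\in P_Z$ if and only if no leading part $C^u$ lies below $Z$. Equivalently, every weighted circuit satisfies*

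$$\max_{e:\ 0\ne C_e=Z_e}(c_e+u_e)\ \le\max_{e:\ 0\ne C_e\ne Z_e}(c_e+u_e),\tag{3.2}$$

*where an empty maximum is $-\infty$. Moreover, $P_Z\neq\emptyset$ if and only if $Z\in\Delta(\mathcal M)$.*

*Proof.* The support of $C^u$ consists of the $x_i$ for which $v_u(x\setminus x_i)$ is least. Taking $x$ to contain a basis of $\mathcal M_u$ shows that every signed circuit of $\mathcal M_u$ is a leading part. So if no leading part lies below $Z$, then $u\in P_Z$.

Conversely, suppose the support of $C^u$ meets that of a cocircuit $\pm\chi_u(\cdot,y)$. Their common elements index exactly the terms of least weight in (3.1), so the two sign vectors are opposite at some element. Every covector is the composition of the cocircuits below it. Hence $C^u$ lies below no covector of $\mathcal M_u$. This proves the first assertion.

If $P_Z\ne\emptyset$, then $Z\in\Delta(\mathcal M)$ because $\mathcal M\rightsquigarrow\mathcal M_u$. Now suppose that $Z$ lies below a tope $T$ of $\mathcal M$. For each cocircuit $\pm\chi(\cdot,y)\le T$, define $d_e=-v(e,y)$ on its support and $d_e=-\infty$ elsewhere. By the definition of a valuation, $d$ satisfies the inequalities (3.2) for $T$. The coordinatewise maximum of all these vectors $d$ also satisfies them. It is finite because $T$ has no zeros, so it lies in $P_T\subseteq P_Z$. $\square$

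Choose a cube $U=[-L,L]^E$ that meets every nonempty $P_Z$, both for $\chi$ and for $\chi^v$. By (3.2), the set $P_Z$ is closed under coordinatewise maxima and under adding a constant to all coordinates. That is, it is tropically convex [DS]. Consequently $P_Z\cap U$ is contractible if it is nonempty. Indeed, fix a point $\bar u$ in it. Move $u$ along $\max(u,\bar u-t)$ as $t$ decreases from $2L$ to $0$, and then along $\max(u-t,\bar u)$ as $t$ returns to $2L$.

**Lemma 3.4.** *Fix $e\in E$, and fix all coordinates of $Z$ and of $u\in U$ other than those at $e$. For $\sigma\in\{+,0,-\}$, let $I_\sigma$ be the set of $u_e\in[-L,L]$ for which $u\in P_Z$ when $Z_e=\sigma$. Then either all three sets are empty, or there is a number $a$ with the following properties:*

(1) *$I_0=[a,L]$;*

(2) *each of $I_+$ and $I_-$ is empty or is a closed interval with left endpoint $a$;*

(3) *if $a>-L$, then exactly one of $I_+$ and $I_-$ is nonempty.*

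*Proof.* The three sets are closed, and $I_\pm\subseteq I_0$. When $\sigma=0$, the variable $u_e$ occurs only on the right side of (3.2). This gives (1). When $\sigma\ne0$, the inequalities with $C_e\ne\sigma$ are the same as for $\sigma=0$, and in the others $u_e$ occurs only on the left. This gives (2).

For (3), set $u_e=a$ and $Z_e=0$, and suppose that $a$ lies in both or in neither of $I_\pm$. Then $\mathcal M_u$ has a covector $X\ge Z$ with $X_e=0$. In the first case this follows from covector elimination, and in the second any covector above $Z$ will do.

Now decrease $u_e$ slightly. If $e$ is a loop of $\mathcal M_u$, the oriented matroid does not change. Otherwise it becomes the direct sum of $\mathcal M_u/e$ and a coloop. In both cases $X$ remains a covector, which contradicts the minimality of $a$. $\square$

*Proof of Theorem 3.1.* For $A\subseteq E$ consider the compact polyhedron

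$$\mathcal S_A=\{(u,u',\varphi)\in U\times U\times\mathbb T\mid u\in P_{Z_0(\varphi)},\ u'\in P_{Z_{\pi/2}(\varphi)},\ u|_A=u'|_A\}.$$

By Lemma 3.3 and the choice of $U$, the space $\mathcal S_\emptyset$ projects onto $S(\mathcal M)$ with contractible fibers. So $\mathcal S_\emptyset\simeq\operatorname{Sal}(\mathcal M)$ by Lemmas 2.2 and 3.2.

We claim that $\mathcal S_{A\cup e}\subseteq\mathcal S_A$ is a homotopy equivalence for $e\notin A$. Apply Lemma 2.2 to the projection that forgets $(u_e,u'_e,\varphi_e)$. With the other coordinates fixed, let $I_\sigma$ and $I'_\sigma$ be the intervals of Lemma 3.4 for $(Z_0(\varphi),u)$ and $(Z_{\pi/2}(\varphi),u')$. Write $\sigma$ and $\tau$ for the signs of $\cos\varphi_e$ and $\sin\varphi_e$. The fibers in $\mathcal S_A$ and $\mathcal S_{A\cup e}$ project onto the subsets

$$\Gamma=\{\varphi_e\mid I_\sigma\ne\emptyset,\ I'_\tau\ne\emptyset\},\qquad\Gamma'=\{\varphi_e\mid I_\sigma\cap I'_\tau\ne\emptyset\}$$

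of the circle. These projections have convex fibers, so it suffices to show that $\Gamma'\subseteq\Gamma$ is a homotopy equivalence.

If $I_0$ or $I'_0$ is empty, so are $\Gamma$ and $\Gamma'$. Otherwise let $a$ and $a'$ be their left endpoints. If $a=a'$, then $\Gamma'=\Gamma$. If $a>a'$, then exactly one of $I_\pm$ is nonempty, say $I_+$. Each of $\Gamma$ and $\Gamma'$ then consists of the point $0$ together with none, one or both of the arcs $[0,\pi/2]$ and $[-\pi/2,0]$. Both are contractible. The remaining cases are symmetric, and the claim follows.

Thus $\operatorname{Sal}(\mathcal M)$ is homotopy equivalent to

$$\mathcal S_E=\{(u,\varphi)\in U\times\mathbb T\mid\varphi\in S(\mathcal M_u)\}.$$

This space contains

$$\mathcal R(\chi,v)=\{(u,\varphi)\in U\times\mathbb T\mid\varphi\in R(\mathcal M_u)\}.$$

By Lemma 3.3, a pair $(u,\varphi)$ lies in $\mathcal R(\chi,v)$ if and only if, for each weighted circuit, the numbers

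$$C_e\exp(i\varphi_e),\qquad e\in\operatorname{supp}C^u,\tag{3.3}$$

do not lie in an open half circle. This condition is closed and piecewise linear. Lemma 2.2, applied to the projection to $U$, and Lemma 3.2 now give $\mathcal R(\chi,v)\simeq\mathcal S_E\simeq\operatorname{Sal}(\mathcal M)$.

The same holds for $\chi^v$, whose weighted circuits have the same weights $c_e$ and have signs $(-1)^{c_e}C_e$. On the support of $C^u$ the quantity $c_e+u_e$ has a constant value $m$, so

$$(-1)^{c_e}C_e\exp\bigl(i(\varphi_e+\pi u_e)\bigr)=\exp(i\pi m)\,C_e\exp(i\varphi_e).$$

The numbers (3.3) are thus all rotated through the same angle. Hence

$$(u,\varphi)\longmapsto(u,\varphi+\pi u)$$

is a homeomorphism from $\mathcal R(\chi,v)$ to $\mathcal R(\chi^v,v)$. This proves (1).

For (2), let $B$ be the reversed basis, and let $v$ be $1$ on $B$ and $0$ elsewhere. We check that $v$ is a valuation. Suppose first that $x$ has a repeated entry or that $y\subseteq x$. Then (3.1) has at most two nonzero terms, and they involve the same pair of bases, so they have equal weights and opposite signs. Otherwise at most one term involves $B$. If there is such a term and it is nonzero, the chirotope axiom holds with either sign of it. The remaining terms, of weight $0$, then include both signs. In all other cases every weight is $0$.

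For (3), only finitely many degenerate parameter values $t_0$ lie between the two members. At such a value, let $v(B)$ be the order of vanishing of the determinant of $B$, and let $\chi$ be the chirotope just to the right of $t_0$. The lowest-order terms of each Grassmann–Plücker relation cancel, so $v$ is a valuation of $\chi$. The chirotope just to the left of $t_0$ is $\chi^v$. $\square$

All the maps between subspaces of $U\times U\times\mathbb T$, $U\times\mathbb T$ and $\mathbb T$ in this proof commute, up to homotopy, with the maps to $\mathbb T$. The same is true in Theorem 2.1 when the blocks are pairs, since $D(\mathcal M)$ is then the face poset of a subcomplex of a torus. Both moves therefore preserve the homotopy type of every covering space pulled back from the torus. This includes the cyclic cover that models the Milnor fiber.

## REFERENCES

[An] L. Anderson, *Representing weak maps of oriented matroids*, European J. Combin. **22** (2001), 579–586.

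[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, *Oriented matroids*, 2nd ed., Cambridge Univ. Press, 1999.

[BZ] A. Björner and G. M. Ziegler, *Combinatorial stratification of complex arrangements*, J. Amer. Math. Soc. **5** (1992), 105–149.

[CLY] M. Celaya, G. Loho, and C. H. Yuen, *Patchworking oriented matroids*, J. London Math. Soc. **106** (2022).

[DS] M. Develin and B. Sturmfels, *Tropical convexity*, Doc. Math. **9** (2004), 1–27.

[DW] A. Dress and W. Wenzel, *Grassmann–Plücker relations and matroids with coefficients*, Adv. Math. **86** (1991), 68–110.

[Ed] P. H. Edelman, *The acyclic sets of an oriented matroid*, J. Combin. Theory Ser. B **36** (1984), 26–31.

[Fa] M. Falk, *Homotopy types of line arrangements*, Invent. Math. **111** (1993), 139–150.

[FR] M. Falk and R. Randell, *On the homotopy theory of arrangements, II*, Arrangements—Tokyo 1998, Adv. Stud. Pure Math. **27** (2000), 93–125; arXiv:math/0002107.

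[GR] I. M. Gel'fand and G. L. Rybnikov, *Algebraic and topological invariants of oriented matroids*, Soviet Math. Dokl. **40** (1990), 148–152.

[KZ] G. Kerr and I. Zharkov, *Phase tropical hypersurfaces*, Geom. Topol. **22** (2018), 3287–3320.

[Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. **33** (1966), 465–474.

[Mi] G. Mikhalkin, *Decomposition into pairs-of-pants for complex algebraic hypersurfaces*, Topology **43** (2004), 1035–1065.

[Ra] R. Randell, *Lattice-isotopic arrangements are topologically isomorphic*, Proc. Amer. Math. Soc. **107** (1989), 555–559.

[Sa] M. Salvetti, *Topology of the complement of real hyperplanes in $\mathbb C^N$*, Invent. Math. **88** (1987), 603–618.
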